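\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=0.25em,topsep=0.4em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
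\newcommand{\HH}{\mathcal H}
\newcommand{\pp}{\mathfrak p}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\par\nopagebreak}

\title{Holonomy of Algebraic Leaves and\\ the Density of $p$-Closed Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that an invariant divisor of a corank one foliation has finite
holonomy if the foliation is $p$-closed for almost all primes. We extend this
theorem to algebraic leaves of any corank, and we weaken its arithmetic
hypothesis to a density condition. Our main result is that, if a foliation is
$p$-closed for more than half of the primes, then every algebraic leaf with
finite linear holonomy has finite holonomy. The constant one half is optimal.
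For density greater than two thirds it is enough that the linear holonomy be
virtually solvable, which is automatic in corank one.

As applications, we obtain a criterion for algebraic integrability in the
presence of a compact leaf of any codimension, and we show that the unrestricted
finite-holonomy statement in corank $q$ is equivalent to the Grothendieck--Katz
conjecture in rank $q$.
\end{abstract}

\tableofcontents

\section{Introduction}

The holonomy of a leaf records how nearby leaves wind around it. When the leaf
is compact and its holonomy is finite, the nearby leaves are compact too.
Holonomy is therefore a natural first test for the following conjecture of
Ekedahl, Shepherd-Barron and Taylor.

\begin{conjecture}[\cite{ESBT}]\label{conj:esbt}
A foliation on a normal complex variety which is $p$-closed for almost all
primes is algebraically integrable.
\end{conjecture}

Bost proved the conjecture over number fields when the leaves have the Liouville
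property \cite{Bos01}. Its linear case is the Grothendieck--Katz conjecture
\cite{Kat72}, which is known for solvable monodromy by the work of
Chudnovsky--Chudnovsky, Andr\'e and Bost \cite{CC85,And04,Bos01}. Developing a
strategy from \cite[Proposition~2.5]{ESBT}, Liu recently proved that if a corank
one foliation on a smooth variety is $p$-closed for almost all primes, then the
regular part of every invariant prime divisor has finite holonomy
\cite[Theorem~A]{Liu26a}. Further corank one cases of
Conjecture~\ref{conj:esbt}, again for almost all primes, are obtained in
\cite{Liu26b}.

In this paper we allow any corank, and we determine how many primes are needed to
control the nonlinear part of the holonomy. Let $\delta(\FF)\in[0,1]$ be the
upper density of the set of primes at which $\FF$ is $p$-closed; see
Definitions~\ref{def:density} and~\ref{def:delta}. It equals $1$ if $\FF$ is
$p$-closed for almost all primes. For a leaf $L$, write $\Hol(L)$ for the
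holonomy group and $\Lin(L)$ for the group of its linear parts.

\begin{maintheorem}\label{thmA}
Let $\FF$ be a foliation of any corank on a smooth complex variety, and let $L$
be an algebraic leaf. Then $\Hol(L)$ is finite in each of the following cases.
\begin{enumerate}
\item $\delta(\FF)>1/2$, and $\Lin(L)$ is finite or, more generally, virtually
unipotent.
\item $\delta(\FF)>1/2$, the corank is one, and a smooth compactification of $L$
has no nonzero holomorphic $1$-form.
\item $\delta(\FF)>2/3$, and $\Lin(L)$ is virtually solvable.
\end{enumerate}
In \textup{(1)} and \textup{(2)} the constant $1/2$ is optimal: the conclusion
can fail when $\delta(\FF)=1/2$.
\end{maintheorem}

In corank one $\Lin(L)$ is abelian, so Liu's theorem is the case
$\delta(\FF)=1$ of (3). Case (2) covers the invariant rational curves which occur
in the local applications of \cite{Liu26a}. We also obtain versions in any corank
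of the statements about invariant divisors and compact leaves in \cite{Liu26a}.

\begin{corollary}\label{cor:divisor}
Let $\FF$ be a foliation on a smooth variety with $\delta(\FF)>2/3$. Let $D$ be
an invariant prime divisor on which $\FF$ induces an algebraically integrable
foliation. Then a general leaf contained in $D$ has finite holonomy in the
ambient variety.
\end{corollary}

\begin{corollary}\label{cor:compact}
Let $\FF$ be a foliation on a smooth projective variety with a compact leaf $L$.
Suppose that $\delta(\FF)>1/2$ and $\Lin(L)$ is virtually unipotent, or that
$\delta(\FF)>2/3$ and $\Lin(L)$ is virtually solvable. Then $\FF$ is
algebraically integrable.
\end{corollary}

The next result shows what would be required to drop every hypothesis on the
linear holonomy.

\begin{corollary}\label{cor:gk}
For each $q\geq1$, the following statements are equivalent.
\begin{enumerate}
\item The Grothendieck--Katz conjecture holds for connections of rank $q$.
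\item If a corank $q$ foliation on a smooth variety is $p$-closed for almost all
primes, then all its algebraic leaves have finite holonomy.
\end{enumerate}
\end{corollary}

Theorem~\ref{thmA} rests on the following result about flat connections. Here
$\delta(V)$ is the upper density of the set of primes at which the $p$-curvature
of $V$ vanishes.

\begin{maintheorem}\label{thmB}
Let $V$ be a flat algebraic connection on a smooth complex variety. Its monodromy
group is finite in each of the following cases.
\begin{enumerate}
\item $\delta(V)>1/2$ and the monodromy group is virtually unipotent.
\item $\delta(V)>2/3$ and the monodromy group is virtually solvable.
\end{enumerate}
\end{maintheorem}

For instance, a closed algebraic $1$-form which is locally exact modulo more than
half of the primes has no nonzero period. Density hypotheses entered
algebraicity theorems through the work of Gasbarri \cite{Gas10} and Herblot
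\cite{Her12}. Tang used their methods to extend Bost's theorem on commutative
algebraic groups to sets of primes of density one \cite{Tan18}. The constants in
Theorem~\ref{thmB} do not depend on the variety or on the rank, and the first is
optimal.

Two questions remain open here. We do not know whether $2/3$ can be replaced by
$1/2$ in Theorem~\ref{thmA}(3); see Remark~\ref{rem:gap}. We also prove no case
of the Grothendieck--Katz conjecture with non-solvable monodromy.

The proofs go as follows. The jets of first integrals along $L$ form flat
connections, and Theorem~\ref{thmA} is obtained by applying Theorem~\ref{thmB} to
all of them. As in \cite{CC85}, passing to a Jacobian reduces Theorem~\ref{thmB}
to rank two connections on an abelian variety, say of dimension $g$. There we
apply the product formula to an interpolation determinant in the sense of Laurent
\cite{Lau91}. The main observation is that, at a prime where the $p$-curvature
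does not vanish, the denominators come essentially from the $p$-th power of a
single function. They therefore affect only one of the $g$ directions, whereas
the archimedean estimate gains in all of them. To exploit this saving of a factor
$g$, the determinant has to involve the full space of jets of a given order. We
ensure this by an interpolation theorem. Its proof combines Nadel vanishing with
the differentiation argument from the zero estimates of Philippon and W\"ustholz
\cite{Phi86,Wus89}; for related interpolation theorems see \cite{Fis05,FN14}.

\section{Notation and preliminaries}

Varieties are irreducible and, unless stated otherwise, complex.

\subsection{Foliations and holonomy}

A foliation $\FF$ on a smooth variety $X$ is a saturated subsheaf
$T_\FF\subset T_X$ closed under the Lie bracket. We assume that its rank is
positive. Leaves are taken in the open set $X\setminus\Sing(\FF)$ where $T_\FF$
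is a subbundle. A leaf is \emph{algebraic} if it is a locally closed subvariety,
and $\FF$ is \emph{algebraically integrable} if its general leaf is algebraic.

If $\FF$ has corank $q$, continuation of a transversal along loops in a leaf $L$
gives a representation $\pi_1(L)\to\operatorname{Diff}(\CC^q,0)$, with image
$\Hol(L)$. We denote by $\Hol_m(L)$ the group of $m$-jets of its elements, so
that $\Lin(L)=\Hol_1(L)$. A linear group is \emph{virtually unipotent} if some
subgroup of finite index consists of unipotent matrices.

\subsection{Two results on linear systems}

\begin{theorem}[Nadel, Skoda; {\cite[Corollary~9.4.15 and
Theorem~9.6.21]{Laz04}}]\label{nadel}
Let $Z$ be a smooth projective variety of dimension $l$, and let $\bb$ be the
base ideal of a nonzero linear system in a line bundle $\mathcal B$. The
multiplier ideal $\mathcal J=\mathcal J(\bb^l)$ is contained in $\bb$ and has the
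same zero set. If $\mathcal A$ is a line bundle and $\mathcal A-K_Z-l\mathcal B$
is ample, then $H^1(Z,\mathcal A\otimes\mathcal J)=0$.
\end{theorem}

\begin{theorem}[Koizumi; {\cite[Section~7.3]{BL04}}]\label{koizumi}
Let $\HH_0$ be an ample line bundle on an abelian variety $A$, let $a,b\geq3$,
and let $M,M'\in\operatorname{Pic}^0(A)$. Then the multiplication map
\[
H^0(\HH_0^a\otimes M)\otimes H^0(\HH_0^b\otimes M')\longrightarrow
H^0(\HH_0^{a+b}\otimes M\otimes M')
\]
is surjective.
\end{theorem}

\section{\texorpdfstring{$p$}{p}-closed foliations}

\subsection{The density of \texorpdfstring{$p$}{p}-closed primes}

For a place $v$ of a number field $k$, let $|\cdot|_v$ extend the standard
absolute value on $\QQ$, and put $\mu_v=[k_v:\QQ_v]/[k:\QQ]$. The residue
characteristic of a prime $\pp$ is always denoted by $p$.

\begin{definition}\label{def:density}
The \emph{upper density} of a set $\Sigma$ of primes of $k$ is
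\[
\delta(\Sigma)=\limsup_{t\to\infty}\frac1{\log t}
\sum_{\pp\in\Sigma,\ p\leq t}\mu_\pp\frac{\log p}{p}.
\]
\end{definition}

By Mertens' theorem the set of all primes has density $1$. For $k=\QQ$, the
number $\delta(\Sigma)$ equals the natural density whenever the latter exists.
The weights $\mu_\pp$ make $\delta$ invariant under passing to the primes above
$\Sigma$ in a finite extension.

\begin{definition}\label{def:delta}
Let $(X,\FF)$ be defined over a finitely generated field $K\subset\CC$, and let
$k$ be the algebraic closure of $\QQ$ in $K$. Spread out the regular locus of
$\FF$ over an integral affine scheme $S$ with function field $K$, which is smooth
with geometrically integral fibres $S_\pp$ over an open subset of
$\operatorname{Spec}\OO_k$. Let $\Sigma(\FF)$ be the set of $\pp$ for which the
relative foliation over $S_\pp$ is closed under $p$-th powers, and put
$\delta(\FF)=\delta(\Sigma(\FF))$.

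For a flat algebraic connection $(V,\nabla)$, we define $\Sigma(V)$ and
$\delta(V)$ in the same way, using the vanishing of the $p$-curvature
$\xi\mapsto\nabla_\xi^p-\nabla_{\xi^p}$.
\end{definition}

Both conditions say that a morphism of vector bundles on an integral scheme
vanishes, so they may be checked at its generic point. Hence a change of model,
or restriction to a dense open subset, alters $\Sigma$ by a finite set. Enlarging
$K$ replaces $\Sigma$ by the set of primes above it, again up to a finite set.
Thus $\delta$ is well defined, and we shall enlarge $K$ and ignore finitely many
primes without comment. Over a number field the definition is the obvious one.
Being $p$-closed for almost all primes in the sense of \cite{Liu26a} means that
$\Sigma(\FF)$ has finite complement.

Vanishing of the $p$-curvature at $\pp$ is preserved by pull-backs, direct sums,
tensor products and subquotients. It also descends along dominant generically
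\'etale morphisms.

\subsection{Flat connections and local monodromy}

The Grothendieck--Katz conjecture asserts that $V$ has finite monodromy if
$\Sigma(V)$ has finite complement. The next lemma follows Katz's proof of the
local monodromy theorem \cite[Section~13]{Kat70}.

\begin{lemma}\label{lem:local}
Let $V$ be a connection on a smooth curve with $\delta(V)>1/2$. Then $V$ has
regular singularities at infinity, and its local monodromies have finite order.
\end{lemma}

\begin{proof}
Suppose that $V$ is irregular at some point. By Turrittin's theorem
\cite[Section~11]{Kat70}, after a ramified base change there are a local
parameter $s$ and a basis in which
$\nabla_{s\partial_s}=s\partial_s+s^{-b}B(s)$, where $b\geq1$, the matrix $B$ is
regular at $0$, and $B(0)$ is not nilpotent. The $p$-curvature along
$s\partial_s$ is then $s^{-bp}(B(0)^p+O(s))$. This is nonzero for almost all
$\pp$, a contradiction.

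We can therefore write $\nabla_{s\partial_s}=s\partial_s+B(s)$, where $B(0)$ is
in Jordan form and no two of its eigenvalues differ by a nonzero integer. The
local monodromy is conjugate to $\exp(-2\pi iB(0))$ \cite{Del70}. For
$\pp\in\Sigma(V)$ we have $B(0)^p=B(0)$ on $S_\pp$. Hence $B(0)$ is diagonal,
and each eigenvalue $\alpha$ reduces to an element of $\mathbb F_p$ on $S_\pp$.
As $d\alpha$ vanishes on infinitely many fibres, $\alpha$ lies in $k$. Almost all
primes of $\Sigma(V)$ then lie over primes of degree one of $\QQ(\alpha)$. By the
prime ideal theorem these have density $1/[\QQ(\alpha):\QQ]$ in the sense of
Definition~\ref{def:density}. Thus $\alpha\in\QQ$.
\end{proof}

\subsection{Examples}

The following examples prove the optimality assertion in Theorem~\ref{thmA}.

\begin{example}\label{ex:cm}
Let $C$ be the elliptic curve $w^2=x^3-x$, with invariant vector field
$\partial=2w\partial_x$. Let $\FF$ be generated on $C\times\PP^1$ by
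$\xi=\partial+y^2\partial_y$. Modulo $p$ we have $\xi^p=a_p\partial$, where $a_p$
is the Hasse invariant. So $\FF$ is $p$-closed exactly at the supersingular primes
$p\equiv3\pmod4$, and $\delta(\FF)=1/2$. The holonomy of the compact leaf $y=0$
consists of the maps $y\mapsto y/(1-\lambda y)$, where $\lambda$ runs through the
period lattice. It is infinite, with trivial linear part. Taking the product with
$\PP^{q-1}$, foliated by points, gives such an example in every corank $q$.
\end{example}

\begin{example}
The foliation generated by $x\partial_x+\sqrt2\,y\partial_y$ is $p$-closed
exactly when $p\equiv\pm1\pmod8$, so $\delta(\FF)=1/2$. The rational leaf
$\{y=0,\ x\neq0\}$ has infinite holonomy, generated by
$y\mapsto e^{2\pi i\sqrt2}y$.
\end{example}

\section{Flat connections on abelian varieties}

Call a flat bundle $E$ of rank two \emph{additive} if it is an extension of the
trivial connection by itself. Call it \emph{multiplicative} if it is the direct
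sum of the trivial connection and a flat line bundle $M$. This section proves the
following theorem.

\begin{theorem}\label{thm:abelian}
Let $A$ be an absolutely simple abelian variety of dimension $g\geq1$ over a
number field $k\subset\CC$. Let $E$ be a flat bundle on $A$, defined over $k$,
with infinite monodromy.
\begin{enumerate}
\item If $E$ is additive, then $\delta(E)\leq1/2$.
\item If $E$ is multiplicative, then $\delta(E)\leq(g+1)/(2g+1)$.
\end{enumerate}
\end{theorem}

We set $M=\OO_A$ in the additive case. Fix the cube $\HH$ of an ample line
bundle, a generator $\tau$ of $\HH$ near the origin, and \'etale coordinates
$x=(x_1,\dots,x_g)$ centred at the origin. Let $e_0$ be the horizontal generator
of $\OO_A\subset E$. Complete it to a local frame $e_0,e_1$ with
$\nabla e_1=\omega e_0$ in the additive case and $\nabla e_1=\omega e_1$ in the
multiplicative case. The form $\omega$ is closed. Let $z\in k[[x]]$ be its
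primitive with $z(0)=0$, and put
\[
f=z\quad\text{(additive case)},\qquad f=\exp z\quad\text{(multiplicative case)}.
\]
Then $e_0\mapsto1$, $e_1\mapsto f$ is a formal horizontal linear form on $E$. Put
\[
V(n,D)=H^0(A,\Sym^nE\otimes\HH^D),
\]
and define
\[
\Phi:V(n,D)\longrightarrow k[[x]],\qquad
\tau^D\sum_ja_je_0^{n-j}e_1^j\longmapsto\sum_ja_jf^j.
\]
The bundle $\Sym^nE$ is filtered by the degree in $e_1$, with quotients $M^j$ for
$0\leq j\leq n$. For $D\geq1$ we have $H^1(\HH^D\otimes M^j)=0$, so the graded
pieces of $V(n,D)$ are the spaces $H^0(\HH^D\otimes M^j)$. In particular
$\dim V(n,D)=(n+1)D^gh^0(\HH)$.

At any archimedean place, write $A(\CC)=\CC^g/\Lambda$, with linear coordinates
$u$. The bundle $\HH$ has a factor of automorphy $a_\lambda(u)$ which is the
exponential of an affine function of $u$. Expanding in the horizontal frame that
equals $(e_0,e_1)$ at the origin, we identify $s\in V(n,D)$ with an entire
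function $F_s(u,w)$, polynomial of degree at most $n$ in $w$, such that
\begin{equation}\label{eq:theta}
F_s(u+\lambda,\rho_\lambda(w))=a_\lambda(u)^DF_s(u,w)\qquad(\lambda\in\Lambda).
\end{equation}
Here the monodromy $\rho_\lambda$ is a translation in the additive case and a
homothety in the multiplicative case. With $w_0=f(0)$, we have
\begin{equation}\label{eq:compare}
\Phi(s)(x)=\eta(x)^DF_s(u(x),w_0)
\end{equation}
for a fixed invertible germ $\eta$.

Throughout the section, the constants $C$ and all implied constants depend only
on $A$, $E$ and the choices made once and for all.

\subsection{Interpolation}

\begin{proposition}\label{prop:interp}
There is a constant $c>0$ with the following property. If
\[
n\geq D\geq1/c,\qquad n^{g-1}\leq cD^g,\qquad 0\leq T\leq cDn^{1/g},
\]
then $\Phi$ induces a surjection $V(n,D)\to k[x]/(x)^{T+1}$.
\end{proposition}

\begin{proof}
We may work over $\CC$. Let $Z=\PP(E)$ be the bundle of rank one quotients of
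$E$, with tautological class $\zeta$. Thus $V(n,D)$ is the space of sections of
$n\zeta+D\HH$. As $E$ is an extension of numerically trivial line bundles,
$\zeta$ is nef, $\zeta^2\equiv0$ and $K_Z\equiv-2\zeta$. Moreover $a\zeta+b\HH$
is ample for $a,b>0$. The open set $\{e_0\neq0\}$ has local coordinates $(u,w)$,
and the connection foliates it by the level sets of $w$. Let $o=(0,w_0)$.

\step{Step 1: No subvariety through $o$ is tangent to the leaves.}
Suppose that $Y\subset Z$ is irreducible of positive dimension, contains $o$,
and is generically tangent to the leaves. Take a smooth dense open subset
$Y^\circ$ on which $w$ is finite, and nonzero in the multiplicative case. Then
$w$ is locally constant on $Y^\circ$, so $\rho$ is trivial on the image of
$\pi_1(Y^\circ)$ in $\Lambda$. The map $Y^\circ\to A$ is nonconstant and $A$ is
simple. Hence the Albanese variety of a smooth compactification of $Y^\circ$
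surjects onto $A$, and this image has finite index. This contradicts the
assumption that the monodromy is infinite.

\step{Step 2: Construct a chain of linear systems.}
Put
\[
n'=\Bigl\lfloor\frac n{g+1}\Bigr\rfloor,\qquad
D'=\Bigl\lfloor\frac D{4g+4}\Bigr\rfloor,\qquad
t=\Bigl\lfloor\frac{D'n'^{1/g}}{g+1}\Bigr\rfloor.
\]
If $c$ is small, then $n'\geq D'\geq1$, $t\asymp Dn^{1/g}$ and $t\geq T+1$.
Since $((g+1)t)^g<\dim V(n',D')$, there is a nonzero $F\in V(n',D')$ with
$F(u,w_0)\in(u)^{(g+1)t}$.

For $0\leq i\leq g$, let $W_i$ be the span of the functions
\[
\partial_h^\beta\bigl(F(u+h,w)\,\sigma(u-h)\bigr)\big|_{h=0},
\qquad|\beta|\leq it,\quad\sigma\in H^0(\HH^{D'}).
\]
The identity $a_\lambda(u+h)a_\lambda(u-h)=a_\lambda(u)^2$ shows that $W_i$
consists of sections of the ample line bundle $\mathcal B=n'\zeta+2D'\HH$. Let
$\bb_i$ be its base ideal. Since $\HH^{D'}$ has no base points, the Leibniz rule
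shows that on $\{e_0\neq0\}$ the ideal $\bb_i$ is locally generated by the
derivatives $\partial_u^\beta F$ with $|\beta|\leq it$. In particular, at $o$,
\[
\bb_0\subset\dots\subset\bb_g\subset\mathfrak a:=(w-w_0)+(u)^t.
\]

\step{Step 3: The point $o$ is an isolated zero of $\bb_g$.}
Otherwise the zero sets of $\bb_0,\dots,\bb_g$ all have dimension between $1$ and
$g$ at $o$. Two consecutive ones, say those of $\bb_i$ and $\bb_{i+1}$, then have
a common irreducible component $Y\ni o$, of dimension $d$ with $1\leq d\leq g$.

By Step~1, near a general point of $Y$ there are coordinates $(w,u',u'')$ with
$Y=\{u''=0\}$. Differentiation in $u''$ is tangent to the leaves. Hence the
$u''$-derivatives of order at most $t$ of a section of $\bb_i$ lie in
$\bb_{i+1}$, and vanish on $Y$. So every member of $W_i$ has multiplicity at
least $t$ along $Y$.

Intersect $g+1-d$ general members of $W_i$ one at a time, discarding at each
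stage the components that do not contain $Y$. Until the last stage the remaining
components have dimension greater than $d$. They are therefore not in the base
locus, and each intersection is proper. Discarding components does not increase
the $\mathcal B$-degree, and the final coefficient of $Y$ is at least the product
of the multiplicities \cite[Corollary~12.4]{Ful98}. Thus
\[
t^{g+1-d}\,(\mathcal B^d\cdot Y)\leq\mathcal B^{g+1}
=(g+1)n'(2D')^g(\HH^g)\ll t^g.
\]
On the other hand $\mathcal B^d\cdot Y\geq D'^d\,((\zeta+\HH)^d\cdot Y)\gg D^d$.
It follows that $D^d\ll t^{d-1}$, and so $D\ll(t/D)^{d-1}\ll n^{(g-1)/g}$. For
small $c$ this contradicts $n^{g-1}\leq cD^g$.

\step{Step 4: Apply the vanishing theorem.}
Put $\mathcal A=n\zeta+D\HH$ and $\mathcal J=\mathcal J(\bb_g^{g+1})$. The class
\[
\mathcal A-K_Z-(g+1)\mathcal B\equiv
\bigl(n+2-(g+1)n'\bigr)\zeta+\bigl(D-2(g+1)D'\bigr)\HH
\]
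is ample, so $H^1(Z,\mathcal A\otimes\mathcal J)=0$ by Theorem~\ref{nadel}. The
point $o$ is an isolated zero of $\mathcal J$, and
$\mathcal J_o\subset\mathfrak a$. Therefore $V(n,D)$ surjects onto
$\OO_{Z,o}/\mathfrak a=\CC[u]/(u)^t$. We conclude by \eqref{eq:compare}.
\end{proof}

\subsection{Sections of small height}

Let $\mathcal S$ be a finite set of places of $k$. We take it large enough to
contain the archimedean places, the ramified primes and the primes above $2$, and
so that the fixed data, including those chosen in the next proof, have good
reduction outside $\mathcal S$.

\begin{lemma}\label{lem:heights}
Let $r=1$ in the additive case, and let $r\geq1$ be any integer in the
multiplicative case. For $D\geq1$, the space $V(rD,D)$ is spanned by sections $s$
for which there are numbers $H_v(s)>0$, almost all equal to $1$, such that
\[
\sum_v\mu_v\log H_v(s)\leq Cr^2D
\]
and the following hold.
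\begin{enumerate}
\item If $v\notin\mathcal S$, then $\Phi(s)=b\sum_{j\leq rD}a_jf^j$, with
$a_j\in\OO_{k_v}[[x]]$, $b\in k_v$ and $|b|_v=H_v(s)$.
\item If $v\in\mathcal S$ is finite, the coefficient of $x^\alpha$ in $\Phi(s)$
has absolute value at most $H_v(s)C^{|\alpha|}$.
\item If $v$ is archimedean, then
$|F_s(u,w_0)|\leq H_v(s)\exp\bigl(CD(|u|^2+r|u|)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{koizumi} to the graded pieces. It shows that $V(rD,D)$ is
spanned by products of $D$ elements of $V(r,1)$. The required estimates are
multiplicative, so we may assume that $D=1$. In the additive case any fixed basis
of $V(1,1)$ will do: (3) follows from \eqref{eq:theta}, and (2) holds because $z$
has positive radius of convergence.

In the multiplicative case we need generators of $H^0(\HH\otimes M^i)$ for
$0\leq i\leq r$. Let $\mathcal P$ be the Poincar\'e bundle on $A\times A^\vee$,
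and let $P\in A^\vee(k)$ be the class of $M$. Choose a line bundle $\HH'$ on
$A^\vee$ such that
$\operatorname{pr}_{2*}(\mathcal P\otimes\operatorname{pr}_1^*\HH)\otimes\HH'$ is
globally generated. By cohomology and base change, a fixed basis $(\sigma_l)$ of
$H^0(\mathcal P\otimes(\HH\boxtimes\HH'))$ restricts to a spanning set on every
fibre over $A^\vee$.

Give $\mathcal P$, $\HH$ and $\HH'$ adelic metrics, defined by the models outside
$\mathcal S$, and give $M=\mathcal P|_{A\times\{P\}}$ the induced metric. Below,
$C_v\geq1$ denotes a constant that equals $1$ for $v\notin\mathcal S$. The
isomorphism on $A\times A^\vee\times A^\vee$ expressing the additivity of
$\mathcal P$ in its second variable distorts norms by a factor at most $C_v$. By
induction, $\mathcal P|_{A\times\{iP\}}\simeq M^i$ with distortion at most
$C_v^{i+1}$. Choose $0\neq\nu\in\HH'|_{iP}$. The sections
$s=\sigma_l|_{A\times\{iP\}}\otimes\nu^{-1}$ span $H^0(\HH\otimes M^i)$, and
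\[
\sup\|s\|_v\leq C_v^r\|\nu\|_v^{-1},\qquad
\sum_v\mu_v\log\|\nu\|_v^{-1}=h_{\HH'}(iP)\ll r^2.
\]
The last estimate is the quadratic growth of heights on an abelian variety.

Set $H_v(s)=C_v^r\|\nu\|_v^{-1}$, enlarging $C_v$ for $v\in\mathcal S$. Then (1)
holds because $s$ is a scalar of absolute value $H_v(s)$ times a section of the
model. Statement (2) is Cauchy's inequality on a fixed polydisc, on which $|f|=1$
and the norms of $\tau$ and $e_1$ are bounded below. Finally, on $\CC^g$ the norm
of the theta trivialisation of $\HH$ is at least $e^{-C(1+|u|^2)}$, and that of a
fixed nonzero horizontal section of $M$ is at least $e^{-C(1+|u|)}$. This
gives (3).
\end{proof}

\subsection{Denominators}

Fix a prime $\pp\notin\mathcal S$. Write $\OO=\OO_{k_\pp}$, and let $\ord$ be the
valuation with $\ord p=1$. Consider the ring
\[
\mathcal R=\Bigl\{\sum c_\alpha x^\alpha\in k_\pp[[x]]:
\ord c_\alpha\geq-3|\alpha|/p^2\Bigr\}.
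\]

\begin{lemma}\label{lem:onefunction}
There are $f_1\in\mathcal R$ and $y\in\OO[[x]]$, with $y(0)=0$, such that
\[
f=f_1+y^p/p\quad\text{(additive case)},\qquad
f=f_1\exp(y^p/p)\quad\text{(multiplicative case)}.
\]
If $\pp\in\Sigma(E)$, we may take $y=0$.
\end{lemma}

\begin{proof}
Let $\mathcal N\subset\mathcal R$ be the additive group of series without
constant term whose coefficients satisfy
$\ord c_\alpha\geq1/(p-1)-3|\alpha|/p^2$. Since $\ord m!\leq m/(p-1)$, we have
$\exp\mathcal N\subset\mathcal R$. Let $h\in\OO[[x]]$ have no constant term.
Directly from the definition, $\mathcal N$ contains $ph$; it contains $h$ if
$h\in(x)^p$; and it contains $h/p^i$ if $h\in(x)^{p^i}$ and $i\geq2$.

As $dz$ has integral coefficients, we can write $z=\sum_{i\geq0}z_i/p^i$, with
$z_i\in\OO[[x_1^{p^i},\dots,x_g^{p^i}]]$ and $z_i(0)=0$. Hence
$z\equiv z_0+z_1/p\pmod{\mathcal N}$ and $pz\in\mathcal N$. The latter conclusion
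applies to the primitive of any closed form with integral coefficients. The
residue field is perfect, so there is $y_1\in\OO[[x]]$ with $y_1(0)=0$ and
$y_1^p\equiv z_1\pmod p$. Then
\[
z\equiv z_0+y_1^p/p\pmod{\mathcal N},
\]
which settles the additive case. In the multiplicative case, the Artin--Hasse
exponential $h=\exp(\sum_{i\geq0}z_0^{p^i}/p^i)$ lies in $\OO[[x]]$, and
\[
z-\log h\equiv(y_1^p-z_0^p)/p\equiv(y_1-z_0)^p/p\pmod{\mathcal N}.
\]
So we take $y=y_1-z_0$.

Now let $\pp\in\Sigma(E)$. By Cartier's theorem \cite[Theorem~5.1]{Kat70}, the
reduction of $E$ is locally generated by horizontal sections. Thus there is
$h\in\OO[[x]]$ with $h(0)=f(0)$ such that $\omega\equiv dh$, respectively
$\omega\equiv dh/h$, modulo $p$. The difference is $p$ times a closed form with
integral coefficients. Therefore $z-h$, respectively $z-\log h$, lies in
$\mathcal N$, and $f\in\mathcal R$.
\end{proof}

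For $T\geq1$ put $N=\binom{T+g}g$. Given $N$ power series, we call the determinant
of their coefficients of degree at most $T$ their \emph{jet determinant}.

\begin{lemma}\label{lem:det}
Let $\Delta$ be the jet determinant of $N$ series of the form
$\sum_{j\leq n}a_jf^j$, with $a_j\in\OO[[x]]$. Then
\[
\log|\Delta|_\pp\leq\Bigl(\frac{5NT}{p^2}+\ell_\pp\Bigr)\log p,
\]
where $\ell_\pp=0$ if $\pp\in\Sigma(E)$ or $p>T$, and
$\ell_\pp\leq NT/((g+1)p)$ in general. In the additive case we also have
$\ell_\pp\leq Nn$.
\end{lemma}

\begin{proof}
Put $\Gamma_0=\OO[x]/(x)^{T+1}$. With $y$ as in Lemma~\ref{lem:onefunction},
define lattices
\[
\Gamma_a=\Gamma_{a-1}+(y^p/p)^a\,\Gamma_0\subset k_\pp[x]/(x)^{T+1}.
\]
Let $\Gamma=\Gamma_{a_0}$, where $a_0=\lfloor T/p\rfloor$ in the multiplicative
case and $a_0=\min(n,\lfloor T/p\rfloor)$ in the additive case. By
Lemma~\ref{lem:onefunction}, the series $f^j$ equals
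\[
\sum_a\binom ja f_1^{j-a}(y^p/p)^a,\qquad\text{respectively}\qquad
\sum_a\frac{j^a}{a!}f_1^j(y^p/p)^a.
\]
Only the terms with $a\leq a_0$ survive modulo $(x)^{T+1}$, and for these
$\ord a!\leq2T/p^2$. So the jets of our series lie in
$p^{-\lfloor5T/p^2\rfloor}\Gamma$. This proves the inequality, with $\ell_\pp$
the length of $\Gamma/\Gamma_0$. That length is zero if $y=0$ or $p>T$.

The module $\Gamma_a/\Gamma_{a-1}$ is killed by $p$, and is generated by the
elements $(y^p/p)^ax^\beta$ with $|\beta|\leq T-pa$. Hence $\ell_\pp\leq Na_0$,
and
\[
\ell_\pp\leq\sum_{1\leq a\leq T/p}\binom{T-pa+g}g
\leq\frac1p\sum_{b=1}^T\binom{T-b+g}g=\frac{NT}{(g+1)p}.\qedhere
\]
\end{proof}

\subsection{The interpolation determinant}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $R$ be a large integer. Put $(r,D)=(1,R^{2g})$ in the additive case and
$(r,D)=(R,R^{2g-1})$ in the multiplicative case. In both cases set
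\[
n=rD=R^{2g},\qquad T=\lfloor cDR^2\rfloor,\qquad N=\binom{T+g}g.
\]
Then $n^{g-1}/D^g\leq R^{-g}$, so Proposition~\ref{prop:interp} applies. We can
therefore choose $s_1,\dots,s_N$ among the sections of Lemma~\ref{lem:heights}
such that the jet determinant $\Delta\in k$ of the series $\Phi(s_i)$ is nonzero.
Put $h_v=\sum_i\log H_v(s_i)$. Since $r^2D\ll T$, we have
$\sum_v\mu_vh_v\leq CNT$.

\step{Step 1: The archimedean places.}
Apply Lemma~\ref{lem:heights}(3) and Cauchy's inequality on the polydisc of
radius $R$. The coefficient of $u^\alpha$ in $F_{s_i}(u,w_0)$ is bounded by
$H_v(s_i)e^{CT}R^{-|\alpha|}$. We have
\[
\sum_{|\alpha|\leq T}|\alpha|=\frac{gNT}{g+1},\qquad\log N!\ll NT.
\]
The substitution \eqref{eq:compare} is block triangular on jets. It multiplies
the determinant by $\eta(0)^{DN}\det(\partial u/\partial x)(0)^{NT/(g+1)}$, whose
absolute value is $e^{O(NT)}$. Consequently
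\[
\log|\Delta|_v\leq h_v-\frac{gNT}{g+1}\log R+CNT.
\]

\step{Step 2: The finite places.}
For finite $v\in\mathcal S$, Lemma~\ref{lem:heights}(2) gives
$\log|\Delta|_v\leq h_v+CNT$. For $\pp\notin\mathcal S$,
Lemmas~\ref{lem:heights}(1) and~\ref{lem:det} give
\[
\log|\Delta|_\pp\leq h_\pp+(5NT/p^2+\ell_\pp)\log p.
\]
The terms $5NTp^{-2}\log p$ add up to $O(NT)$. In the additive case
$\ell_\pp\leq ND$. So by Chebyshev's estimate the primes $p\leq T/D$ then
contribute only $O(NT)$ to $\sum\mu_\pp\ell_\pp\log p$.

\step{Step 3: The product formula.}
Put
\[
B(t)=\sum_{\pp\notin\Sigma(E),\ p\leq t}\mu_\pp\frac{\log p}p,\qquad
\beta=\liminf_{t\to\infty}\frac{B(t)}{\log t}=1-\delta(E).
\]
Insert the above bounds in $\sum_v\mu_v\log|\Delta|_v=0$, and divide by
$NT/(g+1)$. We obtain
\begin{align*}
g\log R&\leq B(T)-B(T/D)+C&&\text{(additive case)},\\
g\log R&\leq B(T)+C&&\text{(multiplicative case)}.
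\end{align*}
The function $B$ is nondecreasing, and the ratio of consecutive values of $T$
tends to $1$. Hence the lower limit defining $\beta$ may be computed along these
values. In the additive case $T\asymp R^{2g+2}$ and $T/D\asymp R^2$. Thus
$(2g+2)\beta\geq g+2\beta$, that is, $\beta\geq1/2$. In the multiplicative case
$T\asymp R^{2g+1}$, and so $\beta\geq g/(2g+1)$.
\end{proof}

\section{Finiteness of holonomy}

\subsection{Finite monodromy}

\begin{proposition}\label{prop:curve}
Let $E$ be a flat bundle with infinite monodromy on a smooth curve $C$. If $E$ is
additive, then $\delta(E)\leq1/2$. If $E$ is multiplicative, then
$\delta(E)\leq2/3$.
\end{proposition}

\begin{proof}
We may assume that $\delta(E)>1/2$, so that Lemma~\ref{lem:local} applies. In the
additive case the local monodromies are unipotent and of finite order, hence
trivial. In the multiplicative case they become trivial when $M$ is replaced by a
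power. So $E$ extends to the compactification, and we may assume that $C$ is
projective.

\step{Step 1: Pass to the Jacobian.}
The monodromy is abelian. Hence $E$ is the pull-back of a flat bundle $E_J$ of
the same type on the Jacobian $J$, with the same monodromy group. Put
$\gamma=\dim J$, and consider the generically \'etale sum map $C^\gamma\to J$.
Comparing monodromies, we see that the pull-back of $E_J$ is
$\OO\oplus\bigotimes_i\operatorname{pr}_i^*M$ in the multiplicative case. In the
additive case it is the Baer sum of the $\operatorname{pr}_i^*E$, which is a
subquotient of their direct sum. Therefore $\Sigma(E_J)\supset\Sigma(E)$, up to a
finite set.

\step{Step 2: Specialise to a number field.}
Spread out $(J,E_J)$ over $S$ as in Definition~\ref{def:delta}. The inclusion
$K\subset\CC$ gives a point $s_0$ of the complex manifold
$(S\otimes_{\OO_k}\CC)(\CC)$. Choose a loop with monodromy of infinite order, and
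transport it over a small ball around $s_0$. Its monodromy is given by a
holomorphic function $\varphi(s)$, additive or multiplicative according to the
case. Algebraic points are dense in the ball.

In the additive case, choose an algebraic point with $\varphi(s)\neq0$. In the
multiplicative case, choose any algebraic point if $\varphi$ is constant.
Otherwise $\varphi$ is open, and we choose one with $|\varphi(s)|\neq1$. The
fibre at $s$ is defined over a number field and has infinite monodromy. Its
$p$-curvature vanishes at almost all primes above $\Sigma(E)$.

\step{Step 3: Restrict to a simple factor.}
After enlarging the number field, $J_s$ is isogenous to a product of absolutely
simple abelian subvarieties. The monodromy is infinite on at least one of them.
Now apply Theorem~\ref{thm:abelian}, noting that $(g+1)/(2g+1)\leq2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
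Restricting to a dense affine open subset, and then to a general curve section,
does not change the monodromy group, by the Lefschetz theorem for
quasi-projective varieties \cite[Part~II]{GM88}. So we may assume that the base
is a curve. By Lemma~\ref{lem:local}, $V$ has regular singularities. The
subquotients of its monodromy representation therefore come from algebraic
subquotients of $V$ \cite{Del70}. We are free to pass to finite \'etale covers.

In case (2), the Lie--Kolchin theorem makes the monodromy triangular on such a
cover. Its diagonal characters have finite order by the multiplicative case of
Proposition~\ref{prop:curve}. Thus, in both cases, we may assume that the
monodromy is unipotent. A nontrivial unipotent representation has a subquotient
which is a non-split extension of the trivial character by itself. This would
give an additive bundle $E$ with infinite monodromy and $\delta(E)>1/2$, contrary
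to Proposition~\ref{prop:curve}.
\end{proof}

\subsection{Finite holonomy along algebraic leaves}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $d$ and $q$ be the rank and the corank of $\FF$. We begin with the frame used
in \cite{Liu26a}, now with $q$ transverse coordinates.

\step{Step 1: Choose coordinates along $L$.}
There is an affine open set $W$ meeting $L$, with \'etale coordinates
$x_1,\dots,x_d,y_1,\dots,y_q$, such that $U:=L\cap W$ is defined by $y=0$ and
$T_\FF$ has a frame
\[
\xi_i=\partial_{x_i}+\sum_jA_{ij}\partial_{y_j},\qquad A_{ij}|_U=0.
\]
A section of $T_\FF$ which annihilates all the $x_i$ is zero. Applied to
$[\xi_i,\xi_j]$, this shows that the $\xi_i$ commute. For $\pp\in\Sigma(\FF)$ it
also shows that $\xi_i^p=0$ modulo $\pp$. The map $\pi_1(U)\to\pi_1(L)$ is
surjective, so holonomy may be computed on $U$.

\step{Step 2: Form the connections on jets.}
By \'etaleness, the completion of $\OO(W)$ along $U$ is identified with
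$\OO(U)[[y]]$. The derivation $\xi_i$ acts on $\OO(U)$ as $\partial_{x_i}$ and
preserves the ideal $(y)$. Hence the formula $\nabla_{\partial_{x_i}}=\xi_i$
defines a flat connection on the free $\OO_U$-module
\[
J_m=(y)/(y)^{m+1}.
\]
Since $\partial_{x_i}^p=0$, its $p$-curvature is given by the $\xi_i^p$. Thus
$\delta(J_m)\geq\delta(\FF)$.

In a flow box, the horizontal sections of $J_m$ are the $m$-jets along $U$ of the
first integrals that vanish on $U$. So the monodromy of $J_m$ is the action of
the holonomy on $m$-jets of functions on a transversal $\{x=\text{const}\}$. In
particular its monodromy group is isomorphic to $\Hol_m(L)$. The graded pieces of
$J_m$ are the symmetric powers of $J_1$. Therefore this group is virtually
unipotent, or virtually solvable, whenever $\Lin(L)$ is.

\step{Step 3: Conclude in cases (1) and (3).}
By Theorem~\ref{thmB}, every $\Hol_m(L)$ is finite. Suppose that
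$h\in\Hol(L)$ is tangent to the identity but different from it. Write
$h=\operatorname{id}+Q+\cdots$, with $Q\neq0$ homogeneous of degree $m\geq2$.
Then $h^j=\operatorname{id}+jQ+\cdots$, so the $m$-jet of $h$ has infinite order,
a contradiction. Hence $\Hol(L)$ injects into the finite group $\Lin(L)$.

\step{Step 4: Conclude in case (2).}
Let $\overline U$ be a smooth compactification of $U$ with normal crossing
boundary. Holomorphic $1$-forms are birational invariants, so
$H_1(\overline U,\ZZ)$ is finite. For each boundary component, apply
Lemma~\ref{lem:local} to the restriction of $J_1$ to a curve which meets that
component transversally at a general point. It shows that a small loop around the
component has linear holonomy of finite order. These finitely many loops generate
a subgroup of finite index in $H_1(U,\ZZ)$. As $\Lin(L)\subset\CC^*$ is a
quotient of $H_1(U,\ZZ)$, it is finite, and case (1) applies.
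\end{proof}

\begin{remark}
The connection $J_m$ has zero $p$-curvature as soon as all the $\xi_i^p(y_j)$ lie
in $(y)^{m+1}$ modulo $\pp$. So the proof gives a statement at each finite order.
If $\Lin(L)$ is finite and $\Hol_m(L)$ is infinite, then the primes at which the
$p$-curvature of $\FF$ vanishes to order at least $m+1$ along $L$ have upper
density at most $1/2$.
\end{remark}

\begin{remark}\label{rem:gap}
The constant $2/3$ enters only through Theorem~\ref{thm:abelian}(2). It could be
replaced by $1/2$ throughout if every flat line bundle of infinite order on an
abelian variety satisfied $\delta\leq1/2$. Our bound $(g+1)/(2g+1)$ tends to
$1/2$ with $g$ but does not reach it. The reason is that the height and the
growth of the sections of $\HH\otimes M^i$ restrict us to $r\leq R$.
\end{remark}

\section{Applications of the finite-holonomy theorem}

\begin{proof}[Proof of Corollary~\ref{cor:divisor}]
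The singular locus of $\FF$ has codimension at least two, so $\FF$ is regular at
a general point of $D$. Let $q$ be the corank. Choose rational first integrals
$h_1,\dots,h_{q-1}$ of the induced foliation on $D$ with independent
differentials. Along a dense open subset of a general leaf $L\subset D$, these
differentials give a horizontal frame of the dual of $T_D/T_\FF$. So $\Lin(L)$
fixes a hyperplane of $\CC^q$ pointwise, and is therefore solvable. Apply
Theorem~\ref{thmA}(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The leaf $L$ is algebraic by Chow's theorem, and has finite holonomy by
Theorem~\ref{thmA}. By Reeb's local stability theorem
\cite[Theorem~2.9]{MM03}, some neighbourhood of $L$ is a union of compact leaves,
and these are again algebraic. The subvarieties of dimension
$\operatorname{rank}\FF$ which are generically tangent to $\FF$ form countably
many algebraic families. By Baire's theorem one of these families dominates the
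ambient variety. Thus the general leaf is algebraic.
\end{proof}

The solvability hypothesis in Corollary~\ref{cor:compact} holds whenever
$\pi_1(L)$ is virtually solvable, for example when $L$ is an abelian variety.
Example~\ref{ex:cm} shows that the constant $1/2$ is optimal in this corollary
too.

\begin{proof}[Proof of Corollary~\ref{cor:gk}]
Assume (1), and let $L$ be an algebraic leaf as in (2). The rank $q$ connection
$J_1$ from the proof of Theorem~\ref{thmA} has zero $p$-curvature for almost all
primes. Hence $\Lin(L)$ is finite, and so is $\Hol(L)$ by Theorem~\ref{thmA}(1).

Conversely, let $V$ be a rank $q$ connection with zero $p$-curvature for almost
all primes. Its horizontal distribution is a corank $q$ foliation on the total
space of $V$, and is $p$-closed for almost all primes. The zero section is an
algebraic leaf whose holonomy is the monodromy of $V$. Thus (2) implies (1).
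\end{proof}

\end{document}
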